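# Small automata for new coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Peres proved that a finite automaton can turn tosses of a coin of unknown bias $p$ into an $f(p)$-coin exactly when $f$ is rational over $\mathbb Q$. They asked how small the automaton can be, and whether it can be found efficiently. Let $f$ have degree $n$, let $\ell$ be $n$ plus the logarithm of its height, and let $\kappa$ be the shortest length of a block simulation of $f$. We prove that the least number of states lies between $\kappa/3$ and $O(\kappa+n\ell/\log\ell+n^2\log^2(n+1))$. The second term cannot be improved, and it absorbs the third when $\ell\ge n\log^3(n+1)$. An automaton meeting the bound can be computed in time polynomial in the optimal size. We also determine $\kappa$, up to a factor $O(\log(n+1))$, from $\ell$ and the complex solutions of $f=0$ and $f=1$. For bounded degree this gives a formula for the least number of states, up to a constant factor.

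## 1 Introduction

Von Neumann's rule [vN] extracts a fair bit from a coin of unknown bias $p$, using only a few states of memory. Mossel and Peres [MP] determined what else bounded memory can do. Their main theorem says that, for $f:(0,1)\to(0,1)$, a finite automaton can simulate an $f(p)$-coin if and only if $f$ is rational over $\mathbb Q$. In that case a *block simulation* suffices: read a fixed number of tosses and, depending on them, output $0$, output $1$, or start again.

They asked for the smallest size of such an automaton, and for an efficient algorithm that finds it [MP, Problem 4.1]. In this paper we make their theorem quantitative.

Fix a rational $f:(0,1)\to(0,1)$ over $\mathbb Q$. Let $\sigma$ be the least number of states of an automaton that simulates $f$, and $\kappa$ the least length of a block. Put $q=1-p$ and $x=p/q$, and write
$$\frac{f(p)}{1-f(p)}=\frac{a(x)}{b(x)},$$
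where $a,b$ are coprime in $\mathbb Z[x]$ and positive on $(0,\infty)$. Let
$$n=\max(1,\deg a,\deg b),\qquad \ell=n+\log(\|a\|+\|b\|).$$
Here $\|\cdot\|$ is the sum of the absolute values of the coefficients, and logarithms are to base $2$. Thus $f$ takes $O(n\ell)$ bits to write down. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

Our main result is the following.

**Theorem 1.1.** *For every such $f$,*
$$\frac{\kappa}{3}\ \le\ \sigma\ \lesssim\ \kappa+\frac{n\ell}{\log \ell}+n^2\log^2(n+1).$$
*An automaton satisfying the upper bound can be computed from $a$ and $b$ in time polynomial in $\sigma$.*

The second term is needed, and it absorbs the third when $\ell\ge n\log^3(n+1)$ (see §5.1). In that range the bound is therefore optimal as a function of $\kappa,n,\ell$.

Linear programming finds $\kappa$ up to a constant factor (Lemma 2.3). There is also an explicit estimate. Let
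$$W=\sum_z\frac{1+\bigl|\log|z|\bigr|}{|\arg z|},$$
where $z$ runs over the nonzero complex zeros of $ab$, with multiplicity, and $\arg z\in(-\pi,\pi]$.

**Theorem 1.2.** *For every such $f$,*
$$\frac{W}{\log(n+1)}+\ell\ \lesssim\ \kappa\ \lesssim\ W+\ell .$$

Both ends are attained (§5.1). The two theorems together give:

**Corollary 1.3.** *If the degree of $f$ is bounded, then $\sigma\asymp W+\ell$, with constants depending only on the bound.*

### 1.1 Examples

In these examples $r\ge2$ is an integer.

- A constant $f$ with reduced denominator $r$ has $W=0$, so $\sigma\asymp\log r$.
- For $f(p)=\frac12\bigl((2p-1)^2+1/r\bigr)$, the zeros of $a$ have modulus $1$ and arguments $\pm2\arctan r^{-1/2}$, and $\sigma\asymp\sqrt r$. Hence no algorithm can write down an automaton in time polynomial in the length of its input.
- The odds $r^2(x-1)^2+1$ need $\asymp r$ states, while the odds $(x-r)^2+1$ need $\asymp r\log r$. The zeros have the same arguments in the two cases, and only their moduli differ.

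### 1.2 Formal definitions

An *automaton* has finitely many states, a start state, and one transition for each state and input bit. Some states are absorbing and labelled $0$ or $1$. It *simulates* $f$ if, for every $p\in(0,1)$, on independent input bits of mean $p$ it is absorbed almost surely, with label $1$ with probability $f(p)$. It has no other source of randomness.

We write $P_i$ for the coefficients of a polynomial $P$. Inequalities between polynomials are coefficientwise. The Mahler measure $\operatorname{Mah}(P)$ is the modulus of the leading coefficient times $\prod_z\max(1,|z|)$, the product being over the zeros. It is multiplicative and satisfies
$$\operatorname{Mah}(P)\le\|P\|\le2^{\deg P}\operatorname{Mah}(P).\tag{1}$$
The *length* of $P$ is $L(P)=\sum_{z\ne0}(1+|\log|z||)$, so $L(PQ)=L(P)+L(Q)$. If $P_0\neq0$ and $\deg P=d$, then $L(P)=d+\log(\operatorname{Mah}(P)^2/|P_0P_d|)$. Hence
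$$\log\frac{\|P\|}{\min(|P_0|,|P_d|)}\le L(P)\le d+2\log\frac{\|P\|}{\min(|P_0|,|P_d|)} .\tag{2}$$
In particular $L(ab)\lesssim\ell$.

A *multiplier* for a pair $(a,b)$ is a real polynomial $m\neq0$ with $am\ge0$ and $bm\ge0$. It may have negative coefficients. Factors of $x$ in $a$, $b$ or $m$ do not affect this property, and we may always take $m(0)\ne0$.

For nonzero $Q\ge0$, the function $\psi_Q(s)=\log Q(2^s)$ is convex. If $Q$ has integer coefficients, $\deg Q\le N$ and $Q(1)\le2^N$, then
$$\int(1+|s|)\,\psi_Q''(s)\,ds\le3N.\tag{3}$$
Indeed $\int\psi_Q''\le N$, and $\int|s|\psi_Q''$ equals $2\psi_Q(0)$ minus the logarithms of the two extreme nonzero coefficients.

### 1.3 Related work

The construction in [MP] uses Pólya's multiplier $(1+x)^N$, whose exponent was bounded by Powers and Reznick [PR]. Morina, Łatuszyński, Nayar and Wendland [MLNW] use this multiplier and auxiliary randomness to obtain practical algorithms, including for real coefficients. Zhou, Chen and Bruck [ZCB] found networks of fair coins of optimal size for rational constants. We treat coins only. For dice, Paes Leme and Schneider [PS] showed that rationality is not sufficient.

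Multipliers for a single polynomial go back to Poincaré [Po]. Curtiss [Cu] bounded their degree by a sum of terms of order $1/|\arg z|$; see also [HR, KK]. Obrechkoff [Ob] bounded the number of zeros that a polynomial with nonnegative coefficients can have in a sector. Theorem 1.2 is a weighted version of these two results.

Those results concern degrees, whereas an automaton must also produce the coefficients exactly. A block simulation may have about $\kappa$ coefficients of $\kappa$ bits each, so storing them one by one takes order $\kappa^2$ states. The main work here is to avoid that cost. We use Graeffe's root squaring, Newton polygons in the manner of Ostrowski [Os], and Lupanov's table method [Lu]. The lower bound on $\sigma$ uses spanning forests, as in the work of Leighton and Rivest [LR] on estimating $p$ with finite memory.

### 1.4 Paper plan

Section 2 proves the lower bound in Theorem 1.1, and Theorem 1.2. Section 3 builds small automata for certain polynomials. Section 4 combines them to finish the proof of Theorem 1.1. Section 5 discusses sharpness and open problems.

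## 2 Blocks and zeros

### 2.1 Finite automaton $\Rightarrow$ Short blocks

A *representation of size $N$* is a pair of integer polynomials $A,B\ge0$ of degree at most $N$, with $A/B=a/b$ and $A(1)+B(1)\le2^N$. By Gauss's lemma, $(A,B)=(am,bm)$ for an integer multiplier $m$.

**Lemma 2.1.** *There is a representation of size $\kappa$, and a representation of size $N$ gives $\kappa\le3N$. Moreover $\ell\lesssim\kappa$.*

*Proof.* This is the argument of [MP, Proposition 2.5]. Given a block simulation, let $A_i$ and $B_i$ count the blocks with $i$ ones that output $1$ and $0$, respectively.

Conversely, for $0\le i\le N$ there are at least $\binom{2N}{N}\ge2^N$ strings of length $3N$ with $N+i$ ones. Let $A_i$ of them output $1$, and let $B_i$ others output $0$.

Finally $n\le\kappa$, and (1) gives $\|a\|\le2^n\operatorname{Mah}(A)\le2^{n+\kappa}$, and likewise for $b$. ∎

**Proposition 2.2.** $\kappa\le3\sigma$.

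*Proof.* Delete the unreachable states of a smallest automaton. Every remaining state can reach an absorbing one. Let $N\le\sigma$ states be non-absorbing. Choose an input bit for each of them, and call the choice *acyclic* if the chosen transitions lead from every state to an absorbing one. A choice with $i$ ones has weight $p^iq^{N-i}$.

We use the forest formula for Markov chains, a case of the all-minors matrix tree theorem [Ch]. It says that the probability of absorption in a given state is the weight of the acyclic choices leading there from the start, divided by the weight of all acyclic choices. Let $A_i$ and $B_i$ count the acyclic choices with $i$ ones that lead to labels $1$ and $0$. Then $(A,B)$ is a representation of size $N$. ∎

### 2.2 Real multipliers

**Lemma 2.3.** *Every real multiplier $m$ satisfies $\kappa\lesssim L(m)+\ell$. A representation of size $O(\kappa)$ can be computed in time polynomial in $\kappa$.*

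*Proof.* Let $m(0)\ne0$ and $d=\deg m$. Both $m_0$ and $m_d$ are positive, and we scale so that the smaller is $1$. Then $\|m\|\le2^{L(m)}$ by (2).

Put $\Phi=1+x+\dots+x^{d+n}$. Between its lowest and highest terms, every coefficient of $am\Phi$ is at least one of the two extreme coefficients of $am$, so it is at least $1$. Round $(\|a\|+\|b\|)m\Phi$ to the nearest integer polynomial. This changes the product with $a$ only in that range, and by at most $\|a\|/2$ in each coefficient. The same holds for $b$. We obtain an integer multiplier, and a representation of size $O(L(m)+\ell)$.

For the algorithm, try $s=1,2,4,\dots$ and all $d\le s$ in the linear program
$$am\ge0,\qquad bm\ge0,\qquad m_0\ge1,\qquad m_d\ge1,\qquad |m_i|\le2^s .$$
By Lemma 2.1 and (1), it is feasible for some $s\lesssim\kappa$. Every solution has $L(m)\lesssim s$, and we round it as above. ∎

### 2.3 Root squaring

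Let $g$ be a real polynomial that is positive on $[0,\infty)$. Write $g=PS$, where $S$ is monic and contains the zeros with positive real part. Then $P\ge0$ and $G(x):=S(-x)\ge0$. Defining $g^{[1]}(x^2)=S(x)S(-x)$, we have
$$gG=P\,g^{[1]}(x^2).\tag{4}$$
The polynomial $g^{[1]}$ is again positive on $[0,\infty)$. After $k$ steps, with $t=2^k$, we obtain
$$g\,G^g=P^g\,g^{[k]}(x^t),\qquad G^g\ge0,\quad P^g\ge0.\tag{5}$$
For $k=0$ we set $g^{[0]}=g$ and $G^g=P^g=1$. For $k\ge1$, the polynomial $g^{[k]}$ is monic, and its zeros are the $z^t$ with $g(z)=0$ and $|\arg z|<\pi/t$. Each zero $z$ of $g$ contributes at most $t$ zeros to $P^g$ and at most $\min(t,\pi/|\arg z|)$ zeros to $G^g$, all of modulus $|z|$.

*Proof of Theorem 1.2.* Remove any factors of $x$ from $a$ and $b$. For large $k$ we have $a^{[k]}=b^{[k]}=1$. Then $G^aG^b$ is a multiplier of length at most $\pi W$, and Lemma 2.3 gives the upper bound.

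For the lower bound we already have $\ell\lesssim\kappa$. Let $(A,B)$ be a representation of size $\kappa$, and put $\psi=\psi_A$. The entire function $\zeta\mapsto A(2^\zeta)$ satisfies $\log|A(2^\zeta)|\le\psi(\operatorname{Re}\zeta)$, with equality on the real line. For real $s$, apply Jensen's formula on the disc of radius $4\theta$ about $s$. By convexity of $\psi$, the number of zeros within $2\theta$ of $s$ is at most
$$\tfrac12\bigl(\psi(s+4\theta)+\psi(s-4\theta)\bigr)-\psi(s)\le2\theta\int_{s-4\theta}^{s+4\theta}\psi''.$$
A zero $z$ of $A$ with $|\arg z|\le\theta\le\pi$ is counted whenever $|s-\log|z||\le\theta$. For an integer $j$, integrating over $s\in[j-\theta,j+1+\theta]$ gives
$$\#\{z:\ j\le\log|z|<j+1,\ |\arg z|\le\theta\}\le8\theta\omega_j,\qquad\text{where }\omega_j=\int_{j-16}^{j+17}\psi''.\tag{6}$$
So among the zeros of $a$ in this annulus, the $i$-th smallest value of $|\arg z|$ is at least $i/(8\omega_j)$. These zeros contribute $O((1+|j|)\,\omega_j\log(n+1))$ to $W$. Sum over $j$ using (3), and do the same for $b$. ∎

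## 3 Small automata for polynomials

### 3.1 Gadgets

A *gadget* is a finite acyclic directed graph with an entry and two exits, "accept" and "reject". Each other node tosses either the $p$-coin or a fair coin and follows the corresponding edge. The *cost* $c(P)$ of a polynomial $P\ge0$ is the least $s$ such that some gadget with at most $s$ tossing nodes accepts with probability
$$(q/2)^e\,P(p/q)\qquad\text{for all }p,$$
for some integer $0\le e\le s$.

Clearly $c(PQ)\le c(P)+c(Q)$, and $x$, $2$ and $1/2$ have cost at most $2$. Two extra nodes increase $e$ by one. We call this *padding*.

If $A,B\ge0$ and $A/B=a/b$, then
$$\sigma\lesssim1+c(A)+c(B).\tag{7}$$
To see this, pad the two gadgets to the same $e$ and choose one of them by a fair toss. If it accepts, output $1$ for $A$ and $0$ for $B$. If it rejects, start again. Finally replace each fair node by the three states of von Neumann's rule.

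**Lemma 3.1.** *Consider a product of matrices of bounded dimension. If each entry of the $j$-th matrix has cost at most $s_j$, then each entry of the product has cost $O(\sum_j(s_j+1))$.*

*Proof.* At stage $j$ the gadget remembers a row. It chooses a column using a fixed number of fair tosses, rejecting surplus outcomes, and it requires the same number of tails from the $p$-coin. It then runs the gadget for that entry, padded to $e=s_j$. On acceptance the column becomes the next row. ∎

Dimension two covers sums, and also *Horner's rule*:
$$c\Bigl(\sum_jU_1\cdots U_jP_j\Bigr)\lesssim\sum_j\bigl(1+c(U_j)+c(P_j)\bigr).$$
In particular an integer in $[0,2^h]$ has cost $O(h+1)$. For integers $r\le s$, the number $2^s-2^r$ has cost $O(1+|r|+|s|)$.

**Lemma 3.2.** *If $P$ has degree at most $d$ and integer coefficients in $[0,2^h)$, where $h\ge\max(d,2)$ is an integer, then $c(P)\lesssim h+dh/\log h$.*

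*Proof.* We follow Lupanov's method. Put $w=\lceil\frac12\log h\rceil$ and $r=\lceil(d+1)/w\rceil$. Write
$$P=\sum_{j<h}\ \sum_{i<r}2^jx^{iw}Q_{ij},$$
where each $Q_{ij}$ has degree less than $w$ and coefficients in $\{0,1\}$.

A line of $h$ fair nodes chooses $j$ with probability $2^{j-h}$. For each $j$, a tree with $O(r)$ nodes chooses each $i$ with probability $2^{-\lceil\log r\rceil}$. Next run a gadget for $Q_{ij}$, keeping one copy for each $i$ and each of the $2^w$ possible polynomials. Then run a gadget for $x^{iw}$, keeping one copy for each $i$. Pad each of these two families to a common exponent.

This uses $O(hr+r2^ww+rd)=O(hr)$ nodes. Multiplying by $2^{h+\lceil\log r\rceil}$ costs a further $O(h)$. ∎

### 3.2 Floating point coefficients

Throughout this subsection $y=x^t$, so $c(y)\le2t$, and $\beta\ge1$ is an integer. Let $u$ be a concave function on $\{0,\dots,d\}$. A *$\beta$-float with profile $u$* is a polynomial
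$$U=\sum_i\mu_i2^{\lceil u(i)\rceil}y^i,\qquad\mu_i\in[-1,1]\cap2^{-\beta}\mathbb Z .$$
If $|u|\le\Lambda$, then $u$ has total variation at most $4\Lambda$. If also $U\ge0$, Horner's rule gives
$$c(U)\lesssim\Lambda+(d+1)(t+\beta).\tag{8}$$
Note that $\Lambda$ is paid once, rather than once for each coefficient. We need the same bound for sums of products with cancellation. Write
$$(u\oplus v)(j)=\max_{i+k=j}\bigl(u(i)+v(k)\bigr).$$

**Proposition 3.3.** *Let $w$ be concave on $\{0,\dots,N\}$, and let $\beta>N$. Let $E$ be a sum of three products of two $\beta$-floats. Suppose that in each product the profiles satisfy $|u|,|v|\le\Lambda$, and that $u\oplus v$ has the same domain as $w$ and lies within $\beta$ of it. If the coefficient of $y^j$ in $E$ is at least $2^{w(j)-\beta}$ for every $0\le j\le N$, then*
$$c(E)\lesssim\Lambda+(N+1)(t+\beta).$$

The proof uses the following lemma. A *staircase* is a subset of $\{0,\dots,d\}\times\{0,\dots,d'\}$ that is closed under increasing the first coordinate and under decreasing the second.

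**Lemma 3.4.** *Let $R$ be a staircase. Let $\mu_i,\nu_k\in[0,2]\cap2^{-\beta}\mathbb Z$, and let $e_i,e'_k$ be integers with $e_0=e'_0=0$. Let $r_i,s_k$ be integers with $r_i\le s_k$ on $R$, such that neither sequence exceeds any of its earlier terms by more than $2$. Then*
$$\sum_{(i,k)\in R}\mu_i\nu_k\,2^{e_i+e'_k}\,(2^{s_k}-2^{r_i})\,y^{i+k}$$
*has cost at most a constant times*
$$(d+d'+1)(t+\beta)+\sum|e_{i+1}-e_i|+\sum|e'_{k+1}-e'_k|+\sum|r_i|+\sum|s_k|.$$

Taking $s_k=1$ and $r_i=0$ removes the factor $2^{s_k}-2^{r_i}$.

*Proof.* Merge the indices $i$ and the indices $k$, each in increasing order, into one list in which $k$ precedes $i$ exactly when $(i,k)\in R$. For a position $l$, let $\alpha_l$ be the maximum of the $r_i$ at positions $\ge l$. Let $\alpha'_l$ be the minimum of the $s_k$ at positions $\le l$. Empty maxima and minima are $-\infty$ and $+\infty$.

Both sequences are nonincreasing, and $\alpha_l\le\alpha'_l$. Let $h_l$ be the point of $[\alpha_l,\alpha'_l]$ nearest to $0$. Then $h_l$ is nonincreasing. Moreover $|h_l|\le|s_k|+2$ if position $l$ holds $k$, and $|h_l|\le|r_i|+2$ if it holds $i$.

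If $k$ and $i$ occupy positions $l_1<l_2$, then
$$2^{s_k}-2^{r_i}=(2^{s_k}-2^{h_{l_1}})+\sum_{l_1\le l<l_2}(2^{h_l}-2^{h_{l+1}})+(2^{h_{l_2}}-2^{r_i}),$$
and every summand is nonnegative.

Now scan the list, choosing first $k$, then one of these summands, and then $i$. Until $k$ is chosen, passing over an index $k$ contributes the factor $2^{e'_{k+1}-e'_k}y$, and choosing it contributes $\nu_k$. The indices $i$ are treated in the same way. Passing over the last index of either kind without having chosen one contributes $0$. The scan only needs to remember how many of the three choices have been made. The sum is therefore an entry of a product of $4\times4$ matrices, and Lemma 3.1 gives the bound. ∎

*Proof of Proposition 3.3.* Put $\gamma=10\beta$. Consider one product $UV$, and let $\bar w=u\oplus v$. We claim that $UV=Y+Z$, where

- $Y_j$ is an integer multiple of $2^{\lfloor\bar w(j)\rfloor-3\gamma}$;
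- $0\le Z_j\le20(N+1)2^{\bar w(j)-\gamma}$;
- $c(Z)\lesssim\Lambda+(N+1)(t+\beta)$.

Here $Y_j$ and $Z_j$ are the coefficients of $y^j$. Given the claim, the three polynomials $Z$ add up to at most $E$. The sum of the three polynomials $Y$ is then a nonnegative $O(\beta)$-float with profile $w+O(\beta)$, and (8) completes the proof.

To prove the claim, let $\mu_i,\nu_k$ be as in the definition of the floats $U,V$. Put $e_i=\lceil u(i)\rceil$, $e'_k=\lceil v(k)\rceil$ and $X(i,k)=2^{e_i+e'_k}$. The *deficit* of $(i,k)$ is $\bar w(i+k)-u(i)-v(k)$. Terms $\mu_i\nu_kX(i,k)y^{i+k}$ with deficit at most $\gamma$ go into $Y$.

On each antidiagonal $i+k=j$, the function $u(i)+v(k)$ is concave. So the other points form two disjoint sets, one on each side of the maximum. We treat
$$R=\Bigl\{(i,k):\ \max_{l\ge0}\bigl(u(i-l)+v(k+l)\bigr)-u(i)-v(k)>\gamma\Bigr\}.$$
The other set is handled by exchanging $U$ and $V$. By concavity of $u$ and $v$, the set $R$ is a staircase. The *jump*
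$$\lambda(i,k)=u(i-1)+v(k+1)-u(i)-v(k)$$
is nondecreasing in $i$ and nonincreasing in $k$. On $R$ we have $N\lambda>\gamma$, so $\lambda>4$.

Taking $X=0$ outside its domain, define
$$Z'=\sum_{R}(1+\mu_i\nu_k)X(i,k)\,y^{i+k}+\sum_R\bigl(X(i,k)-2X(i+1,k-1)\bigr)y^{i+k}.$$
The first sum is covered by Lemma 3.4, since
$$1+\mu\nu=\tfrac12(1+\mu)(1+\nu)+\tfrac12(1-\mu)(1-\nu).$$
In the second sum, the points with $i$ last or $k=0$ are covered by Lemma 3.4 with weights in $\{0,1\}$. For the other points,
$$X(i,k)-2X(i+1,k-1)=2^{e_i+e'_{k-1}}(2^{s_{k-1}}-2^{r_i}),$$
where $s_k=e'_{k+1}-e'_k$ and $r_i=e_{i+1}-e_i+1$. We have $s_{k-1}-r_i>\lambda(i+1,k-1)-3>0$, so Lemma 3.4 applies again. The factor $2^{e_0+e'_0}$ costs $O(\Lambda+1)$. Thus $Z'\ge0$ has the required cost.

On an antidiagonal $j$ that meets $R$, let $(i_j,k_j)$ be the point of $R$ with least $i$. Telescoping gives
$$Z'=\sum_R\mu_i\nu_kX(i,k)y^{i+k}+\sum_j2X(i_j,k_j)\,y^j.$$
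The preceding point $(i_j-1,k_j+1)$ has deficit at most $\gamma$. Define
$$\xi_j=\begin{cases}2X(i_j,k_j)&\text{if }\lambda(i_j,k_j)<\gamma+3,\\ 2^{-\gamma}X(i_j-1,k_j+1)&\text{otherwise.}\end{cases}$$
In both cases $\xi_j$ is a power of two between $2^{\bar w(j)-2\gamma-2}$ and $2^{\bar w(j)-\gamma+3}$. Put $Z''=\sum_j(\xi_j-2X(i_j,k_j))y^j$. The part of $UV$ that comes from $R$ is
$$Z'+Z''-\sum_j\xi_jy^j.$$
We put $Z'+Z''$ into $Z$ and the last sum into $Y$. The asserted form of $Y_j$ and the upper bound on $Z_j$ follow. It remains to show that $Z''$ is nonnegative and has small cost.

The terms of $Z''$ come from the points $(i,k)=(i_j,k_j)$ with jump at least $\gamma+3$. Such a term is
$$2^{e_{i-1}+e'_k}\,(2^{s_k-\gamma}-2^{r_{i-1}})\,y^{i+k}\ge0 .$$
Since $R$ is a staircase, these points form a chain in the coordinatewise order. Cut the chain greedily into maximal runs, each lying in one row or one column. Every index $i$ or $k$ lies in the range of at most two runs.

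By monotonicity, the jump is at least $\gamma+3$ on the whole segment spanned by a run. Apply Lemma 3.4 to this segment, with weights in $\{0,1\}$, after factoring out the monomial and the power of two at its first point. Horner's rule along the chain restores these factors at total cost $O(\Lambda+(N+1)(t+1))$. Hence $c(Z'')\lesssim\Lambda+(N+1)(t+\gamma)$. ∎

## 4 Short blocks $\Rightarrow$ Small automaton

We will build a multiplier of the form $\prod_kH_k(x^{2^k})$, with about $\log\kappa$ factors $H_k$, each of degree $O(n)$. We then round the factors to floats and account exactly for the rounding errors.

Factors of $x$ in $a$ or $b$ can be restored at cost $O(n)$. So we assume that $a(0)b(0)\neq0$.

### 4.1 Newton polygons

Let $U(0)\ne0$. Let $u_U$ be the least concave function on $\{0,\dots,\deg U\}$ with $2^{u_U(i)}\ge|U_i|$, and put $\widehat U=\sum_i2^{u_U(i)}x^i$. With $|U|_r=\max_i|U_i|r^i$, we have
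$$\widehat U_i=\inf_{r>0}|U|_r\,r^{-i}.$$
By (2), $L(\widehat U)\lesssim L(U)$. Call $U$ *full* if $U\ge\widehat U/(\deg U+1)^2$.

**Lemma 4.1.** *Let $U(0)V(0)\ne0$.*

*(a) $|u_{UV}-u_U\oplus u_V|\le2\deg(UV)$.*

*(b) If $U\ge0$, then $U\widehat U\widehat V$ is full.*

*Proof.* (a) Let $N=\deg(UV)$. Then $|UV|_r\le(N+1)|U|_r|V|_r$. By (1), also $|U|_r|V|_r\le2^N(N+1)|UV|_r$. Now divide by $r^j$ and take the infimum over $r$.

(b) Let $I_U(r)$ be the integer interval spanned by the indices that attain $|U|_r$. As $r$ varies, the intervals $I_U(r)+I_U(r)+I_V(r)$ cover all indices of $Q=U\widehat U\widehat V$. An index $j$ in such an interval can be written with its first summand an endpoint of $I_U(r)$. Hence
$$Q_jr^j\ge|U|_r^2|V|_r\ge|Q|_r/(\deg Q+1)^2.\qquad∎$$

### 4.2 Cutting a multiplier

Next we cut from a multiplier the part that deals with the zeros in one annulus. For nonzero $Q\ge0$, an interval $I=(s_1,s_2)$ and $h>0$, let
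$$\Delta(Q;I,h)=\psi_Q(s_2+h)-\psi_Q(s_2)-\psi_Q(s_1)+\psi_Q(s_1-h).$$
This is additive under products. It is at most $h\int_{s_1-h}^{s_2+h}\psi_Q''$, and hence at most $h\deg Q$.

**Lemma 4.2.** *There is an absolute constant $C_0$ with the following property. Let $N\ge2$. Let $g,g'$ be real polynomials of degree at most $N$ that are positive on $[0,\infty)$. Let $M$ be a multiplier for them with $M(0)\ne0$ and $\deg M\le N$. Let $I=(s_1,s_2)$ with $|s_1|,|s_2|\le8h$. Suppose that for every zero $z$ of $gg'$, the number $\log|z|$ is at distance at least $C_0\log N$ from $s_1$ and $s_2$.*

*Let $g_I,g'_I$ be the monic factors formed by the zeros with $\log|z|\in I$, and let $d=\deg(g_Ig'_I)$. Then $(g_I,g'_I)$ has a multiplier $M_I$ with $M_I(0)\neq0$ and*
$$h\deg M_I+L(M_I)\lesssim dh+\Delta(gM;I,h)+\Delta(g'M;I,h).$$

*Proof.* If $d=0$, take $M_I=1$. Otherwise $s_2-s_1\ge2C_0\log N$, so $h\gtrsim\log N$. Put $\rho_i=2^{s_i}$ and $\varphi_i=\sum_{j=0}^d(x/\rho_i)^j$. Let
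$$U=gM\varphi_1\varphi_2,\qquad U'=g'M\varphi_1\varphi_2,\qquad M^*=M\varphi_1\varphi_2\widehat U\,\widehat{U'}.$$
Both $gM^*$ and $g'M^*$ are full by Lemma 4.1, and they have degree $O(N)$.

For a Laurent series $Q$, put $\|Q\|_r=\sum_j|Q_j|r^j$. This norm is submultiplicative. Call $j$ *prominent* for $Q$ at $r$ if $Q_jr^j\ge N^{-C}\|Q\|_r$. The absolute constant $C$ will increase a bounded number of times, and $C_0$ is chosen large compared with its final value.

Write $Q\approx Q'$ at $r$ if $Q/Q'=1+\eta$ and $Q'/Q=1+\eta'$, for series with $\|\eta\|_r,\|\eta'\|_r\le2N^{1-C_0}$. This relation preserves prominence. Let $e=\deg g_I$, and let $v$ be the number of zeros of $g$ with $|z|<\rho_1$. Factoring $g$ gives, for a constant $\alpha>0$,
$$g\approx\alpha x^vg_I\ \text{ at every }r\in[\rho_1,\rho_2],\qquad g_I\approx g_I(0)\ \text{ at }\rho_1,\qquad g_I\approx x^e\ \text{ at }\rho_2.\tag{9}$$

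The polynomial $gM^*$ is $\varphi_i$ times a nonnegative polynomial. So it has $d+1$ consecutive prominent indices at $\rho_i$. By (9), $M^*$ has prominent indices $k_1,\dots,k_1+d$ at $\rho_1$ and $k_2-d,\dots,k_2$ at $\rho_2$, for some $k_1,k_2$. If $k$ is prominent at $\rho_1$ and $k'$ at $\rho_2$, then $(\rho_2/\rho_1)^{k-k'}\le N^{2C}$, which forces $k\le k'$. Hence $k_1+d\le k_2-d$.

Let $T=\sum_{k=k_1}^{k_2}M^*_kx^k$. We show that $(g_IT)_j>0$ for $k_1\le j\le k_2+e$.

- If $j\le k_1+d$, then $j$ is prominent for $T$ at $\rho_1$, and we use $g_I\approx g_I(0)$.
- If $j\ge k_2-d+e$, then $j-e$ is prominent for $T$ at $\rho_2$, and we use $g_I\approx x^e$.
- For the remaining $j$ we have $(g_IT)_j=(g_IM^*)_j$. By (9), it suffices to show that $j+v$ is prominent for $Q=gM^*$ at some $r\in[\rho_1,\rho_2]$.

In the last case, choose $r_0$ with $\widehat Q_{j+v}r_0^{j+v}=|Q|_{r_0}$. If $r_0\in[\rho_1,\rho_2]$, fullness gives prominence at $r_0$. If $r_0>\rho_2$, then $\widehat Q_i\rho_2^i$ is nonincreasing for $i\ge j+v$. The larger index $k_2+v+e$ is prominent at $\rho_2$, so by fullness $j+v$ is too. If $r_0<\rho_1$, use the index $k_1+v$ in the same way.

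The same argument applies to $g'$. Thus $M_I=T/x^{k_1}$ is a multiplier, of degree $D=k_2-k_1$.

Prominence of $k_1+v$ at $\rho_1$ and of $k_2+v+e$ at $\rho_2$ gives $Dh\le\Delta(Q;I,h)+O(\log N)$. Taking a hat changes $\psi$ by $O(\log N)$. Therefore
$$Dh\le2\Delta(gM;I,h)+\Delta(g'M;I,h)+6dh+O(\log N).$$
Finally, the two end coefficients of $M_I$ are prominent at radii $2^{O(h)}$. So (2) gives $L(M_I)\lesssim Dh+\log N$. ∎

### 4.3 A multiplier with factors of low degree

Let $\kappa'=\kappa+C_1n^2\log(n+1)$, for a large absolute constant $C_1$. Choose $K$ with $\kappa'/n\le2^K<2\kappa'/n$. In this subsection and the next, $g$ stands for either $a$ or $b$.

**Proposition 4.3.** *There are real polynomials $g_k$ for $0\le k\le K+1$, and $H_k,J^g_k$ for $0\le k\le K$, all of degree $O(n)$ and nonzero at $0$, with the following properties.*

1. *$g_0=g$ and $g_{K+1}=1$. The $g_k$ with $k\ge1$ and all the $H_k$ are monic.*
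2. *$g_kH_k=J_k^g\,g_{k+1}(x^2)$ and $J^g_k\ge0$.*
3. *$J_k^g\,\widehat g_{k+1}(x^2)$ is full.*
4. *$\sum_kL(a_kb_kH_k)\lesssim\kappa'$.*

Note that $H_k$ is the same for $a$ and $b$.

*Proof.* For each $i\ge0$, choose $s_i\in[2^i,2^{i+1}]$ at distance at least $2^i/(5n)$ from all the numbers $|\log|z||$, where $z$ is a zero of $ab$. There are at most $2n$ such numbers, so this is possible.

The *windows* are $(-s_0,s_0)$, with scale $h=1$, and $\pm(s_{i-1},s_i)$ for $i\ge1$, with scale $h=2^i$. A window of scale $2^i$ has *level* $k=\max(K-i,0)$. With $t=2^k$ we have $th=\max(2^K,h)$.

Let $I^+$ be the window $I$ enlarged by $h/4$ on each side. These intervals have bounded overlap, and $1+|s|\asymp h$ on $I^+$. Let $n_I$ count the zeros of $ab$ with $\log|z|\in I^+$.

*A multiplier for each window.* Let $(A,B)=(am,bm)$ be a representation of size $\kappa$, with $m(0)\ne0$. Fix a window $I$ that contains some $\log|z|$, and use (5) at its level $k$. With $m'=mP^aP^b$,
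$$a^{[k]}(x^t)\,m'=AG^aP^b\ge0,\qquad b^{[k]}(x^t)\,m'=BG^bP^a\ge0 .$$
Apply the linear map $x^j\mapsto x^{\lfloor j/t\rfloor}$. It sends $m'$ to a multiplier $M$ for $(a^{[k]},b^{[k]})$, with $M(0)\neq0$ and $\deg M\lesssim\kappa'$. It also gives
$$|\psi_{a^{[k]}M}(ts)-\psi_{AG^aP^b}(s)|\le t|s| .$$

The polynomial $Q=G^aP^b$ has degree $O(nt)$, and at most $tn_I$ zeros with $\log|z|\in I^+$. By (1), $\psi_Q(s)$ is within $\deg Q$ of a constant plus $\sum_z\max(s,\log|z|)$. Hence
$$\Delta\bigl(a^{[k]}M;\,tI,\,th/4\bigr)\lesssim\int_{I^+}(1+|s|)\psi_A''(s)\,ds+th\,n_I+nt,$$
and likewise for $b$.

The logarithms of the moduli of the zeros of $a^{[k]}b^{[k]}$ are at distance at least $th/(10n)\ge\kappa'/(10n^2)$ from the ends of $tI$. For large $C_1$ this exceeds $C_0\log N$, where $N\asymp\kappa'$ bounds the degrees. Lemma 4.2 therefore gives a multiplier $M_I$ for the monic factors of $a^{[k]}$ and $b^{[k]}$ that belong to this window.

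We sum the resulting bounds over the at most $2n$ occupied windows. The integrals add up to $O(\kappa)$, by (3). The terms $th\,n_I$ add up to $O(n2^K+L(ab))$, and the terms $nt$ to $O(n2^K+n^2)$. Thus
$$\sum_I\bigl(th\deg M_I+L(M_I)\bigr)\lesssim\kappa',\qquad\text{and so}\qquad\sum_I\deg M_I\lesssim\kappa'/2^K\le n.\tag{10}$$

*The factors.* We construct $g_k$ inductively. For $k\ge1$, its zeros will be those zeros of $g^{[k]}$ that come from windows of level at least $k$.

Write $g_k=T^gg_k^*$, where $T^g$ is the monic factor that belongs to the windows of level exactly $k$. Let $M_k$ be the product of their multipliers $M_I$, so that $T^gM_k\ge0$. One step (4) applied to $g_k^*$ gives
$$g_k^*\,G_*^g=P_*^g\,g_{k+1}(x^2),$$
which defines $g_{k+1}$. No window has level above $K$, so $g_{K+1}=1$.

Take $H_k=M_kG_*^aG_*^b$, together with
$$J_k^a=T^aM_k\,P_*^aG_*^b,\qquad J_k^b=T^bM_k\,P_*^bG_*^a.$$
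Property 2 holds, and the degrees are $O(n)$ by (10).

A zero $z$ of $ab$ contributes to $a_kb_k$ only up to the level of its window. Its total contribution to $\sum_{k\ge1}L(a_kb_k)$ is therefore $O(2^K)$. Also $L(a_0b_0)\lesssim\ell\lesssim\kappa$ and $L(G^g_*)\le L(g_k)$. With (10), this gives property 4.

Finally put $U^g=J_k^g\,\widehat g_{k+1}(x^2)$, and multiply $H_k$, $J_k^a$ and $J_k^b$ by $\widehat{U^a}\,\widehat{U^b}$. Lemma 4.1(b) gives property 3. The degrees remain $O(n)$, and $L(a_kb_kH_k)$ grows by at most a constant factor. A positive rescaling makes $H_k$ monic. ∎

### 4.4 Rounding

*Proof of the upper bound in Theorem 1.1.* For a large absolute integer $C_2$, put
$$\varepsilon_k=2^{-C_2n(K+2-k)},\qquad\beta=C_2n(K+3).$$
Round $H_k$ and $J_k^g$ towards zero to $\beta$-floats $\widetilde H_k$ and $\widetilde J_k$, using their Newton polygons as profiles. The errors are at most $\varepsilon_0\widehat H_k$ and $\varepsilon_0\widehat{J^g_k}$, and $\widetilde J_k\ge0$. Split $\widetilde H_k=H_k^+-H_k^-$ into its positive and negative parts.

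Round $g_k\pm2\varepsilon_k\widehat g_k$ to $\beta$-floats $g_k^\pm$ with profile $u_{g_k}+1$. Then
$$\varepsilon_k\widehat g_k\le\pm(g_k^\pm-g_k)\le3\varepsilon_k\widehat g_k.$$
Define
$$\begin{aligned}E_k^-&=g_k^-H_k^+-g_k^+H_k^--\widetilde J_k\,g_{k+1}^-(x^2),\\ E_k^+&=\widetilde J_k\,g_{k+1}^+(x^2)-g_k^+H_k^++g_k^-H_k^-.\end{aligned}$$
The main terms cancel by property 2, leaving
$$E_k^\pm\ge\varepsilon_{k+1}J^g_k\,\widehat g_{k+1}(x^2)-4\varepsilon_k\bigl(\widehat g_k\widehat H_k+\widehat{J_k^g}\,\widehat g_{k+1}(x^2)\bigr).$$

Let $w=u_{g_k}\oplus u_{H_k}$. By Lemma 4.1(a) and property 2, the Newton polygons of the three products on the right are all within $O(n)$ of $w$. The first product is full. Since $\varepsilon_{k+1}/\varepsilon_k=2^{C_2n}$, for large $C_2$ we obtain
$$(E_k^\pm)_j\ge\varepsilon_k2^{w(j)}\ge2^{w(j)-\beta}.$$

By (2), all profiles at level $k$ are $O(\Lambda_k)$ in absolute value. Here $\Lambda_k=1+L(a_kb_kH_k)$, with $\ell$ added when $k=0$. Proposition 3.3 and (8) now show that each of $E_k^\pm$, $H_k^\pm$ and $\widetilde J_k$, evaluated at $x^{2^k}$, has cost
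$$O(\Lambda_k+n2^k+n\beta).\tag{11}$$

Put $m_{K+1}^+=1$ and $m_{K+1}^-=0$, and define
$$m_k^\pm=H_k^+m_{k+1}^\pm(x^2)+H_k^-m_{k+1}^\mp(x^2),\qquad X_k=g_k^-m_k^+-g_k^+m_k^-.$$
Expanding gives
$$X_k=\widetilde J_kX_{k+1}(x^2)+E_k^-m_{k+1}^+(x^2)+E_k^+m_{k+1}^-(x^2).$$
Also $X_{K+1}=g_{K+1}^-$ is a positive constant of cost $O(\beta)$. So the vector $(X_k,m_k^+,m_k^-)$, evaluated at $x^{2^k}$, evolves by $3\times3$ matrices whose entries are nonnegative and satisfy (11). By Lemma 3.1 and property 4, each of $X_0,m_0^+,m_0^-$ has cost $O(\kappa'+n^2(K+1)^2)$.

The polynomial
$$\widetilde m=m_0^+-m_0^-=\prod_k\widetilde H_k(x^{2^k})$$
is nonzero and is the same for $a$ and $b$. We have the exact identity
$$g\widetilde m=X_0+(g-g_0^-)\,m_0^++(g_0^+-g)\,m_0^-.$$
The polynomials $g-g_0^-$ and $g_0^+-g$ are nonnegative. Since $u_g\ge0$, multiplying them by $2^\beta$ gives integer polynomials with coefficients below $2^{\lceil\ell\rceil+\beta}$. By Lemma 3.2, they have cost $O(\ell+n\ell/\log\ell+n\beta)$.

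Applying (7) to $(a\widetilde m,b\widetilde m)$, and using $\ell\lesssim\kappa$, we get
$$\sigma\lesssim\kappa'+\frac{n\ell}{\log\ell}+n^2\log^2\kappa'.$$
If $\kappa'\ge(n+1)^4$, the last term is $O(\kappa')$. Otherwise it is $O(n^2\log^2(n+1))$. This proves the bound. ∎

### 4.5 The algorithm

Lemma 2.3 supplies a representation of size $O(\kappa)$. This is all that §4.3 needs, with its size used in place of $\kappa$.

The real polynomials in §4.3 are obtained from this representation and the zeros of $ab$ by sums, products, truncations, rescalings and a bounded number of nested hats. Their degrees, and the logarithms of their norms and end coefficients, are polynomial in $\kappa$. Polynomial-time root finding [Pa] therefore computes them to any polynomial number of bits.

Root squaring requires the exact sign of $\operatorname{Re}z^{2^k}$. The number $z^{2^k}$ is a zero of an integer polynomial of degree at most $2n$ whose coefficients have $O(2^k\ell)$ bits. So this real part is either zero or at least $2^{-\operatorname{poly}(\kappa)}$ in absolute value, and its sign can be decided.

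All other choices tolerate constant factors. This applies to the cuts $s_i$, the prominent indices and the rounding errors. Likewise, each profile may be replaced by a rational concave majorant within $1$ of it. The gadgets of Section 3 are then built explicitly. Since $\kappa\le3\sigma$, the total time is polynomial in $\sigma$. This completes the proof of Theorem 1.1. ∎

## 5 Sharpness and open problems

### 5.1 Sharpness

The first term in Theorem 1.1 is a lower bound for every $f$, up to a constant factor. The second term is forced by counting.

**Proposition 5.1.** *For all $n\ge1$ and $\ell_0\ge4n$, there is an $f$ of degree $n$ with $\ell\le\ell_0$, $\kappa\lesssim\ell_0$ and $\sigma\gtrsim n\ell_0/\log\ell_0$.*

*Proof.* Let $h=\lfloor\ell_0/4\rfloor$. Take $b=1$, and let the $n+1$ coefficients of $a$ range over $\{1,\dots,2^h\}$. This gives $2^{h(n+1)}$ distinct functions. Each has $\ell\le\ell_0$, and each has the multiplier $1$, so $\kappa\lesssim\ell_0$. There are only $2^{O(s\log s)}$ automata with at most $s$ states. ∎

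Neither side of Theorem 1.2 can be improved. For $a=1+x+\dots+x^n$ and $b=1$, we have $\kappa\asymp\ell\asymp n$ and $W\asymp n\log(n+1)$. For $a=(r^2(x-1)^2+1)^{n/2}$ and $b=1$, with $n$ even, (6) and (3) give $\kappa\gtrsim nr\asymp W+\ell$.

### 5.2 Some open problems

Our bound is not known to be optimal when the coefficients are short compared with the degree.

**Problem 5.2.** Is $\sigma\lesssim\kappa+n\ell/\log\ell$ for all $f$?

Our algorithm is within a constant factor of the optimum when $\kappa$ dominates the other two terms in Theorem 1.1, for example when the degree is bounded. It does not find the exact minimum.

**Problem 5.3.** Given $f$ and a number $s$ in unary, is it NP-hard to decide whether $\sigma\le s$?
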